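# Real and Complex Thresholds and the Stability of Integrals in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

## 1. Background and Statement of Results

Let $n\ge2$, and let $S(y)$ be a smooth real-valued function defined near the origin of $\mathbf R^n$, with $S(0)=0$. For a ball $U$ centered at the origin put
$$M_{S,U}(\epsilon)=|\{y\in U:|S(y)|<\epsilon\}|.\tag{1.1}$$
We use the same notation for maps into $\mathbf R^m$. The *growth index* $j(S)$ is the supremum of the $a\ge 0$ for which $M_{S,U}(\epsilon)\le C\epsilon^a$ on some $U$. Equivalently, it is the supremum of the $s$ for which $|S|^{-s}$ is integrable near the origin.

The stability problem asks how much of this estimate survives when $S$ is perturbed. For two variables Karpushkin proved the following. We use the formulation in [G2].

**Theorem K.** ([K2]) *Let $S\not\equiv0$ be real-analytic near $0\in\mathbf R^2$, with $S(0)=0$ and $\nabla S(0)=0$. There are $\delta,C>0$ and a closed ball $B\subset\mathbf C^2$ about $0$, which may be taken arbitrarily small, with the following property. If $f$ is holomorphic near $B$, real on $U=B\cap\mathbf R^2$, and $|f|<\delta$ on $B$, then $M_{S+f,U}(\epsilon)\le C\epsilon^{j(S)}|\ln\epsilon|$ for $0<\epsilon<\frac12$.*

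The oscillatory analogue is in [K1]. Phong, Stein and Sturm [PSSt] gave another approach, with a partial result in three variables, and Greenblatt [G2] treated smooth functions of two variables.

Varchenko [V] showed that there is no such theorem for $n\ge3$. For sublevel sets the failure is already visible in
$$S(y)=|y|^{2k},\qquad S(y)+f(y)=(|y|^2-t)^k,\quad t>0.\tag{1.2}$$
Here $j(S)=\frac n{2k}$, while the perturbed function only satisfies the estimate with exponent $\frac1k$. Uniform estimates have since been found for particular phases, including Varchenko's [K3]. This paper addresses two general questions: how far can the exponent fall, and what determines the exponent that survives?

**Definition 1.1.** A number $a\geq 0$ is a *uniform exponent* for a smooth function or map $S$ if there are a ball $U$, an integer $k$ and constants $\delta,C>0$ such that
$$M_{S+f,U}(\epsilon)\le C\epsilon^a$$
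for all $\epsilon>0$ and all smooth $f$ with $\|f\|_{C^k(\mathbf R^n)}<\delta$. The *stable index* $\sigma(S)$ is the supremum of the uniform exponents. We call $S$ *stable* if $\sigma(S)=j(S)$.

Clearly $\sigma(S)\le j(S)$. For scalar $S$ also $\sigma(S)\le1$, since a small linear perturbation makes the origin a regular point. Our first theorem says that (1.2) is the worst that can happen.

**Theorem 1.1.** *If $S$ is smooth, $S(0)=0$ and $\nabla S(0)=0$, then*
$$\sigma(S)\ge\frac2n\,j(S).\tag{1.3}$$
*Equality holds for $S=|y|^{2k}$, for all $n\ge2$ and $k\ge1$.*

*If moreover $S\not\equiv0$ is real-analytic, there are balls $U\subset \mathbf R^n$, $B\subset\mathbf C^n$ and $\delta,C>0$ such that*
$$M_{S+f,U}(\epsilon)\le C\epsilon^{2j(S)/n}|\ln\epsilon|,\qquad 0<\epsilon<\tfrac12,$$
*for all $f$ holomorphic near $\bar B$, real on the real points, with $|f|<\delta$ on $\bar B$.*

Thus the growth index determines the stable index only up to a factor $\frac n2$. There is a complex invariant that determines it up to a factor independent of the dimension.

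**Definition 1.2.** If $S$ is holomorphic and $S(0)=0$, its *complex threshold* $c(S)\in[0,1]$ is the supremum of the $\kappa\ge 0$ for which $|S|^{-2\kappa}$ is integrable near $0\in\mathbf C^n$. If $S$ is smooth, with Taylor polynomials $T_lS$ of degree $l$, we put $c(S)=\lim_l c(T_lS)$.

Two holomorphic germs with the same Taylor polynomial of degree $l$ have thresholds differing by at most $\frac n{l+1}$ [DK]. So the limit exists, and the two definitions agree for real-analytic $S$.

**Theorem 1.2.** *For every $n$ and every smooth real-valued $S$ with $S(0)=0$,*
$$c(S)\le\sigma(S)\le2c(S).\tag{1.4}$$

We claim no novelty for the left inequality. It is the expected real consequence of the semicontinuity theorem of Demailly and Kollár [DK], in view of the classical inequality $j\ge c$ (see [Sa]). The new part is the right inequality, which shows that complex singularities always limit real stability, even when they have no real points besides the origin. For instance, if the complexification of $S$ vanishes to order $d$ along a variety of codimension $m$ through $0$, then $\sigma(S)\le 2m/d$. In particular, *every $S$ with $j(S)>2c(S)$ is unstable.*

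One might guess that always $\sigma=c$. This holds in (1.2). More generally, suppose that $S=\sum_{|\alpha|=d}a_\alpha F^\alpha$ with $F(0)=0$, and that $F=(F_1,\dots,F_m)$ is a submersion at real points $y_0$ arbitrarily near $0$. Replacing $F$ by $F-F(y_0)$ gives $\sigma(S)\le m/d$, so $\sigma(S)=c(S)$ whenever $c(S)=m/d$. The guess is nevertheless false.

**Theorem 1.3.** *There is a positive definite real form $S$ of degree $20$ in $8$ variables with*
$$\sigma(S)=j(S)=\tfrac25,\qquad c(S)=\tfrac38 .$$

This phase is stable, and its uniform exponent is strictly better than the complex threshold. The proof rests on the following criterion, which transfers real stability from an auxiliary map to a scalar function.

**Theorem 1.4.** *Let $S$ be a real polynomial with $S(0)=0$, let $F$ be a real polynomial map, and let $0<\kappa\le1$. Suppose that $|F|^2|S|^{-2\kappa}$ is integrable near $0\in\mathbf C^n$, and that $\tau>0$ is a uniform exponent for $F$. Then*
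$$\sigma(S)\ge\frac{\kappa\tau}{1+\tau}.$$

The auxiliary map for Theorem 1.3 is the quaternionic Hopf map, extended by the squared norm. Identify $\mathbf R^8$ with pairs $y=(a,b)$ of quaternions, and define $F:\mathbf R^8\to\mathbf R^6$ by
$$F(a,b)=\big(|a|^2+|b|^2,\ |a|^2-|b|^2,\ 2a\bar b\big).\tag{1.5}$$
Since $|F(y)|=\sqrt2\,|y|^2$, its growth index is $4$. Its complex threshold is $3$, as we will see in section 5.

**Theorem 1.5.** *The map (1.5) is stable. More precisely, if $U$ is the unit ball and $\|G\|_{C^2}$ is sufficiently small, then*
$$M_{F+G,U}(\epsilon)\le C\epsilon^4\ln^2(2+1/\epsilon).$$

We do not obtain a formula for $\sigma(S)$ in general. Theorems 1.2 and 1.3 show that the best constant in the right inequality of (1.4) lies between $\frac{16}{15}$ and $2$. We have not determined it.

The ideas of the proofs are as follows.

- For Theorem 1.1, we show that restriction to a generic plane costs at most the factor $\frac2n$. Parallel planes are small perturbations of one another, so Theorem K applies to all of them at once.
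- For the right inequality in (1.4), we slice $\mathbf C^n$ into translates of $\mathbf R^n$. On each translate the real part of $S$ is a small real perturbation of $S$.
- For Theorem 1.4, we use the Ohsawa–Takegoshi theorem to attach to each perturbation of $S$ a perturbation of $F$. This use of $L^2$ extension comes from [DK] and, with a holomorphic weight such as $F$, from Hiep [H]. Where the new map is not small, a complex estimate controls the real sublevel set. Where it is small, the real stability of $F$ does.

### Oscillatory Integrals

For a smooth compactly supported $\phi$, let
$$J_{S,\phi}(\lambda)=\int_{\mathbf R^n}e^{i\lambda S(y)}\phi(y)\,dy .$$
Up to the exponent $1$, the stable index is also the optimal uniform rate of decay of these integrals.

**Theorem 1.6.** *Let $S$ be smooth with $S(0)=0$, and let $0<a<1$. If $a<\sigma(S)$, there are $U,k,\delta,C$ such that*
$$|J_{S+f,\phi}(\lambda)|\le C\|\phi\|_{C^n}|\lambda|^{-a}\tag{1.6}$$
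*whenever $\|f\|_{C^k}<\delta$, $\phi$ is supported in $U$, and $\lambda\ne0$. Conversely, if such an estimate holds, then $a\le\sigma(S)$.*

Hence (1.6) holds at a critical point for all $a<\frac2nj(S)$, and it fails whenever $2c(S)<a<1$. For the phase of Theorem 1.3 it holds for all $a<\frac25$. Linear perturbations give the same rates for the Fourier transform of a smooth measure on a small piece of the graph of $S$.

Below, $A\lesssim B$ means $A\le CB$ with $C$ independent of $\epsilon$, $\lambda$ and the perturbation. A perturbation defined only near the origin is understood to be multiplied by a fixed cutoff function.

## 2. Reduction to polynomials; the proof of Theorem 1.6

Let $\sigma_l(S)$ be defined like $\sigma(S)$, but allowing as perturbations only real polynomials of degree at most $l$ with small coefficients. Then $\sigma_l(S)\ge\sigma(S)$.

**Lemma 2.1.** *If $T_lS=T_lS'$, then $\sigma(S')\ge\sigma_l(S)-\frac n{l+1}$.*

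**Proof.** Let $a<\sigma_l(S)$, and write $S'+f=S+g$. On a small enough ball $U$, and for $\|f\|_{C^{l+1}}$ small enough, the derivatives of $g$ of order at most $l$ are as small as we wish. Those of order $l+1$ are bounded.

For $0<\epsilon<1$, cover $U$ by $O(\epsilon^{-n/(l+1)})$ convex subsets $Q$ of diameter at most $\epsilon^{1/(l+1)}$. Let $P_Q$ be the Taylor polynomial of $g$ of degree $l$ at a point of $Q$. Its coefficients are small, and $|g-P_Q|\le C\epsilon$ on $Q$. Therefore
$$M_{S'+f,U}(\epsilon)\le\sum_Q M_{S+P_Q,U}\big((C+1)\epsilon\big)\lesssim\epsilon^{a-\frac n{l+1}}.\qquad\square$$

Applying the lemma with $S'=S$, and then to the pair $S$, $T_lS$ in both orders, we get
$$\sigma(S)=\lim_{l\to\infty}\sigma_l(S)=\lim_{l\to\infty}\sigma(T_lS).\tag{2.1}$$
In particular, the stable index depends only on the Taylor series.

For oscillatory integrals we use the stationary set estimate of Basu, Guo, Zhang and Zorin-Kranich [BGZZ, Theorem 1.1]. After rescaling, it says that for a real polynomial $\Phi$ and a box $R$,
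$$\Big|\int_Re^{i\lambda\Phi}\Big|\le C\sup_{y_1\in R}\big|\{y\in R:|\Phi(y)-\Phi(y_1)|\le2\pi/|\lambda|\}\big|,\tag{2.2}$$
where $C$ depends only on $n$ and the degree of $\Phi$.

**Proof of Theorem 1.6.** Let $a<\sigma(S)$. We may assume $\lambda\ge1$. By (2.1) we can choose $l$ and a uniform exponent $b$ for $T=T_lS$ such that $b-\frac{2n}{l+1}>a$.

Divide a small cube about the origin, containing the support of $\phi$, into $O(\lambda^{2n/(l+1)})$ cubes $Q$ of side at most $\lambda^{-2/(l+1)}$. As in Lemma 2.1, on each $Q$ we have
$$S+f=\Phi_Q+O(\lambda^{-2}),$$
where $\Phi_Q$ is a small perturbation of $T$ by a polynomial of degree at most $l$. Replacing $S+f$ by $\Phi_Q$ on every $Q$ changes the integral by $O(\|\phi\|_\infty\lambda^{-1})$.

For $y_1\in Q$ the constant $\Phi_Q(y_1)$ is small, so $\Phi_Q-\Phi_Q(y_1)$ is again a small perturbation of $T$. By (2.2), the integral of $e^{i\lambda\Phi_Q}$ over any box in $Q$ is $O(\lambda^{-b})$. Writing
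$$\phi(y)=\int_{x_1\le y_1,\dots,x_n\le y_n}\partial_1\cdots\partial_n\phi(x)\,dx$$
and changing the order of integration gives $|\int_Qe^{i\lambda\Phi_Q}\phi|\lesssim\|\phi\|_{C^n}\lambda^{-b}$. Summing over $Q$ proves (1.6).

Conversely, assume (1.6). Take $\phi\ge0$ equal to $1$ on a ball $U'$, and a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[-1,1]$. By Fourier inversion,
$$M_{S+f,U'}(\epsilon)\le\int\psi\Big(\frac{S+f}\epsilon\Big)\phi\,dy\lesssim\int|\hat\psi(u)|\,|J_{S+f,\phi}(u/\epsilon)|\,du\lesssim\epsilon^a ,$$
since $a<1$. $\square$

## 3. Restriction to planes; the proof of Theorem 1.1

We first record a weak smooth version of Theorem K.

**Lemma 3.1.** *If $S$ is a smooth function of two variables with $S(0)=0$ and $\nabla S(0)=0$, then $\sigma(S)=j(S)$.*

**Proof.** If the Taylor series of $S$ vanishes, then $j(S)=0$ and there is nothing to prove. Otherwise we use [G1], as summarized in section 1 of [G2]. A smooth change of variables puts $S$ in superadapted coordinates. In such coordinates the growth index is the reciprocal of the Newton distance. The change of variables affects neither $j$ nor $\sigma$.

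Being superadapted is a condition on the Newton polygon and on the Taylor terms lying on its compact edges. So for large $l$ the polynomial $T_lS$ is also superadapted, with the same Newton distance, and $j(T_lS)=j(S)$. Theorem K gives $\sigma_l(T_lS)\ge j(S)$. Lemma 2.1 then gives $\sigma(S)\ge j(S)-\frac2{l+1}$, and we let $l\to\infty$. $\square$

**Lemma 3.2.** *For almost every two-dimensional linear subspace $\Pi\subset\mathbf R^n$ we have $j(S|_\Pi)\ge\frac2nj(S)$.*

**Proof.** Let $0<s<j(S)$, and let $|S|^{-s}$ be integrable on the ball $U$. Polar coordinates give the Blaschke–Petkantschin formula
$$\int_U|S|^{-s}\,dy=C_n\int\Big(\int_{\Pi\cap U}|S(y)|^{-s}|y|^{n-2}\,dy\Big)\,d\Pi ,$$
where $d\Pi$ is the invariant measure on the Grassmannian. So the inner integral is finite for almost every $\Pi$. For such a plane, treat the points with $|y|\le\rho$ and $|y|>\rho$ separately:
$$|\{y\in\Pi\cap U:|S(y)|<\epsilon\}|\le\pi\rho^2+C_\Pi\,\rho^{2-n}\epsilon^s .$$
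Taking $\rho=\epsilon^{s/n}$ gives $j(S|_\Pi)\ge2s/n$. Now let $s$ increase to $j(S)$ along a sequence. $\square$

**Proof of Theorem 1.1.** Choose $\Pi$ as in Lemma 3.2, and write $y=(y',y'')$ with $y'\in\Pi$ and $y''\in\Pi^\perp$. For fixed $y''$,
$$S(y',y'')+f(y',y'')=S(y',0)+\big[S(y',y'')-S(y',0)+f(y',y'')\big].\tag{3.1}$$
If $|y''|$ and $\|f\|_{C^k}$ are small, the bracket is small in $C^k$ as a function of $y'$. Integrating in $y''$ and using Lemma 3.1, we obtain
$$\sigma(S)\ge\sigma(S|_\Pi)=j(S|_\Pi)\ge\tfrac2nj(S).$$

If $S\not\equiv0$ is real-analytic, then $j(S)>0$, so $S|_\Pi\not\equiv0$. When $f$ is small and holomorphic, the bracket in (3.1) is small on a fixed complex ball in $y'$. Applying Theorem K on each plane gives the endpoint estimate.

Finally, in (1.2) the perturbation tends to zero with $t$. For each small $t>0$ the perturbed sublevel set has measure at least $C_t\epsilon^{1/k}$ as $\epsilon\to0$, with $C_t>0$. Hence $\sigma(|y|^{2k})\le\frac1k=\frac2nj(|y|^{2k})$. $\square$

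## 4. Real and complex sublevel sets; the proofs of Theorems 1.2 and 1.4

We use two published results.

**The Yomdin–Gromov lemma** ([Gr], with a detailed proof in [B]). A subset of $[-1,1]^n$ defined by two polynomial inequalities of degree at most $D$ is the union of the images of at most $N(n,D,k)$ maps $\gamma:(0,1)^n\to\mathbf R^n$ of class $C^k$. The derivatives of these maps of order at most $k$ are bounded by $1$.

**The Ohsawa–Takegoshi theorem** ([OT]). Let $B\subset\mathbf C^n$ be a ball, $\Delta$ the unit disk, and $\psi$ a plurisubharmonic function on $B\times\Delta$. Every holomorphic $h$ on $B$ for which the right side below is finite has a holomorphic extension $\tilde h$ to $B\times\Delta$, with $\tilde h(\cdot,0)=h$ and
$$\int_{B\times\Delta}|\tilde h|^2e^{-\psi}\le C_0\int_B|h|^2e^{-\psi(\cdot,0)} .$$
The constant $C_0$ does not depend on $\psi$ or $h$.

We write $B_r$ for the ball of radius $r$ about $0\in\mathbf C^n$, and $U_r=B_r\cap\mathbf R^n$. The first lemma bounds an $L^1$ norm on a real sublevel set by an $L^2$ norm on the complex one.

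**Lemma 4.1.** *Let $0<r\le1$, $\eta>0$ and $D\geq 1$. There is a constant $C$ with the following property. If $Q$ is a real polynomial of degree at most $D$ with $|Q|\le2$ on $B_{4r}$, and $h$ is holomorphic with $|h|\le A$ on $B_{3r}$, then for $0<\epsilon<1$*
$$\int_{U_r\cap\{|Q|<\epsilon\}}|h|\le C\epsilon^{-\eta}\Big(\int_{B_{2r}\cap\{|Q|\le C\epsilon\}}|h|^2\Big)^{1/2}+CA\epsilon .\tag{4.1}$$

**Proof.** We may assume that $\epsilon$ is small. Fix $k$ with $\frac n{k-1}<\eta$, and parametrize $U_r\cap\{|Q|<\epsilon\}$ by boundedly many maps $\gamma$ as in the Yomdin–Gromov lemma. Divide $(0,1)^n$ into equal cubes $I$ of side $\rho$, with $\rho$ comparable to $\epsilon^{1/(k-1)}$.

Fix $\gamma$ and $I$, and let $p$ be the Taylor polynomial of $\gamma$ of degree $k-1$ at the center of $I$. On $I$ we have $|\gamma-p|+|D\gamma-Dp|\lesssim\epsilon$. The functions $Q$ and $h$ have Lipschitz constants $O(1)$ and $O(A)$ on $B_{2r}$. So on $I$,
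$$|Q\circ p|\lesssim\epsilon,\qquad |h\circ\gamma|\,|\det D\gamma|\le|u|+CA\epsilon,\qquad\text{where } u=(h\circ p)\det Dp .$$

Let $\hat I$ be the complex polydisk of radius $\rho$ with the same center as $I$. The coefficients of $p$ are bounded, so $p(\hat I)\subset B_{2r}$ for small $\epsilon$. Since $Q\circ p$ is a polynomial of bounded degree, its bound on $I$ implies $|Q\circ p|\le C\epsilon$ on $\hat I$.

The mean value inequality for the holomorphic function $u$ gives
$$\int_I|u|\le\rho^n\sup_I|u|\lesssim\Big(\int_{\hat I}|u|^2\Big)^{1/2}.$$
The real Jacobian of the holomorphic map $p$ is $|\det Dp|^2$. By Bézout's theorem, each point has at most $k^n$ preimages at which this Jacobian is nonzero. Thus
$$\int_{\hat I}|u|^2\le k^n\int_{B_{2r}\cap\{|Q|\le C\epsilon\}}|h|^2 .$$

The left side of (4.1) is at most $\sum_\gamma\sum_I\int_I|h\circ\gamma||\det D\gamma|$. There are $O(\rho^{-n})=O(\epsilon^{-\eta})$ terms, and the errors $CA\epsilon|I|$ add up to $O(A\epsilon)$. $\square$

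The next lemma attaches a perturbation of $F$ to each perturbation of $S$.

**Lemma 4.2.** *Let $S$ and $F$ be holomorphic on $B_{4r}$, with $|S|\le1$ and $\int_{B_{4r}}|F|^2|S|^{-2\kappa}<\infty$. Given $0<\eta<\kappa\le 1$ and $\delta>0$, there are $t_0,C>0$ with the following property. For every holomorphic $P$ with $|P|\le t_0$ on $B_{4r}$ there is a holomorphic map $F_P$ such that $|F_P-F|\le\delta$ on $B_{3r}$ and*
$$\int_{B_{2r}\cap\{|S+P|\le\epsilon\}}|F_P|^2\le C\epsilon^{2\kappa-2\eta}\qquad\text{for all }\epsilon>0.\tag{4.2}$$

**Proof.** Let $0<t_0<\frac14$. On $B_{4r}\times\Delta$ use the plurisubharmonic weight
$$\psi(z,t)=2\kappa\ln\Big|S(z)+\frac t{t_0}P(z)\Big|+2(1-\eta)\ln|t-t_0| .$$
Extending each component of $F$, we obtain a holomorphic map $\tilde F$ with $\tilde F(\cdot,0)=F$ and
$$\int_{B_{4r}\times\Delta}|\tilde F|^2e^{-\psi}\le C_1t_0^{-2(1-\eta)},\tag{4.3}$$
where $C_1$ does not depend on $P$ or $t_0$.

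Both expressions inside the logarithms are at most $2$, so $e^{-\psi}\ge\frac1{16}$. By (4.3) and the Cauchy estimates, $|\partial_t\tilde F|\le C_2t_0^{\eta-1}$ on $B_{3r}\times\{|t|\le\frac12\}$. Put $F_P=\tilde F(\cdot,t_0)$. Then
$$|F_P-F|\le C_2t_0^{\eta}\quad\text{on }B_{3r}.$$
We now fix $t_0$ so that $C_2t_0^\eta\le\delta$.

The estimate (4.2) is trivial for $\epsilon\ge1$, so let $\epsilon<1$. If $|S(z)+P(z)|\le\epsilon$ and $|t-t_0|\le\epsilon t_0$, then $|S(z)+\frac t{t_0}P(z)|\le2\epsilon$, and hence
$$e^{\psi(z,t)}\le(2\epsilon)^{2\kappa}(\epsilon t_0)^{2-2\eta}.$$
For such $z$, the mean value inequality in $t$ gives
$$|F_P(z)|^2\le\frac1{\pi(\epsilon t_0)^2}\int_{|t-t_0|\le\epsilon t_0}|\tilde F|^2\le C\epsilon^{2\kappa-2\eta}\int_\Delta|\tilde F|^2e^{-\psi}.$$
Integrating in $z$ and using (4.3) proves (4.2). $\square$

**Proof of Theorem 1.4.** Choose $r\le 1$ so small that Lemma 4.2 applies and $U_r$ lies in the ball on which $\tau$ is a uniform exponent for $F$. Fix $l$ and $0<\eta<\kappa/2$.

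Let $P$ be a real polynomial of degree at most $l$ with sufficiently small coefficients, and let $F_P$ be given by Lemma 4.2. If $\delta$ was chosen small enough, the Cauchy estimates show that $\operatorname{Re}F_P-F$ is an admissible perturbation of $F$. Since $|F_P|\ge|\operatorname{Re}F_P|$, we have
$$|\{y\in U_r:|F_P(y)|<s\}|\lesssim s^\tau\qquad\text{for all }s>0 .\tag{4.4}$$
Apply Lemma 4.1 to $Q=S+P$ and to each component of $F_P$, and then use (4.2). Since $\kappa\le1$, for $0<\epsilon<1$ we get
$$\int_{U_r\cap\{|S+P|<\epsilon\}}|F_P|\lesssim\epsilon^{\kappa-2\eta}.\tag{4.5}$$
Split the sublevel set of $S+P$ according to whether $|F_P|<s$. By (4.4), (4.5) and Chebyshev's inequality,
$$M_{S+P,U_r}(\epsilon)\lesssim s^\tau+s^{-1}\epsilon^{\kappa-2\eta}.$$
Take $s=\epsilon^{(\kappa-2\eta)/(1+\tau)}$. Since $\eta$ is arbitrary, $\sigma_l(S)\ge\frac{\kappa\tau}{1+\tau}$ for every $l$. The theorem follows from (2.1). $\square$

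**Proof of Theorem 1.2.** By (2.1) and Definition 1.2, we may assume that $S$ is a polynomial.

Every $\tau>0$ is a uniform exponent for the constant map $F=1$. So Theorem 1.4 gives $\sigma(S)\ge\kappa$ for all $0<\kappa<c(S)$. This is the left inequality.

For the right inequality, let $a>0$ be a uniform exponent for $S$ on a ball $U$. For $x\in\mathbf R^n$ put
$$P_x(y)=\operatorname{Re}S(y+ix)-S(y).$$
This is a real polynomial in $y$ of bounded degree, and its coefficients are $O(|x|)$. So it is an admissible perturbation for all $|x|<r$, if $r$ is small enough. Since $|S(y+ix)|\ge|S(y)+P_x(y)|$, Fubini's theorem gives
$$|\{y+ix:\ y\in U,\ |x|<r,\ |S(y+ix)|<\epsilon\}|\le\int_{|x|<r}M_{S+P_x,U}(\epsilon)\,dx\lesssim\epsilon^a .$$
Hence $|S|^{-2\kappa}$ is integrable near $0\in\mathbf C^n$ whenever $2\kappa<a$. Thus $a\le2c(S)$. $\square$

## 5. The Hopf map; the proofs of Theorems 1.3 and 1.5

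In this section $F$ is the map (1.5). We write $s_1(A)\ge s_2(A)\ge\cdots$ for the singular values of a matrix $A$.

**Lemma 5.1.**

**a)** *There is $c_1>0$ such that $s_5(DF(y))\ge c_1|y|$ for all $y\in\mathbf R^8$.*

**b)** *Let $\xi\in\mathbf R^6$ be a unit vector with first coordinate zero, and let $T\subset\mathbf R^8$ be a five-dimensional subspace. There are orthonormal $e_+,e_-\in T$ with $\xi\cdot F(se_++te_-)=s^2-t^2$.*

**c)** *For real $p$ and $q$, the integral $\int_{B_1}|F(z)|^{-2p}|z|^{-2q}$ over the unit ball of $\mathbf C^8$ is finite if and only if $p<3$ and $2p+q<8$.*

**Proof.** **a)** Suppose $b\ne0$. Variations $(h,0)$ change $a\bar b$ by $h\bar b$, which is an arbitrary quaternion. The variation $(-a,b)$ fixes $a\bar b$ to first order and changes $|b|^2$. So $DF(a,b)$ has rank at least $5$. The case $a\ne0$ is similar. Since $DF(y)$ is linear in $y$, compactness of the unit sphere gives a).

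**b)** Write $\xi=(0,\alpha,w)$, where $w$ is a quaternion and $\alpha^2+|w|^2=1$. Then $\xi\cdot F$ is the quadratic form of the symmetric operator
$$(a,b)\mapsto(\alpha a+wb,\ \bar wa-\alpha b).$$
This operator has trace zero and its square is the identity. So its eigenspaces for $1$ and $-1$ are orthogonal and four-dimensional. Each of them meets $T$ in at least a line, and we choose $e_\pm$ in these intersections.

**c)** The complexified quaternions are the $2\times2$ complex matrices. If $a,b$ correspond to matrices $A,A'$, then $|a|^2$, $|b|^2$ and $a\bar b$ correspond to $\det A$, $\det A'$ and $A\operatorname{adj}A'$. So the components of $F$ span the same space as the six $2\times2$ minors of the $4\times2$ matrix $(m_{ij})$ obtained by placing $A$ above $A'$.

Near a nonzero matrix of rank one we may assume $m_{11}\ne0$. There $|F|$ is comparable to
$$\sum_{i=2}^4\Big|m_{i2}-\frac{m_{i1}m_{12}}{m_{11}}\Big| ,$$
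and these three functions are part of a holomorphic coordinate system. So the integral over $\frac12\le|z|\le1$ is finite exactly when $p<3$. By homogeneity, the integral over the $k$th dyadic shell is $2^{-k(16-4p-2q)}$ times this one. This proves c). $\square$

Parts a) and b) are statements about real points. At a nonzero complex zero of $F$ the rank of $DF$ is only $3$. We now show that a real perturbation of $F$ gains a fourth power of $\epsilon$ even where its rank is $3$.

**Lemma 5.2.** *For each $c_0>0$ there are $r,\delta,C>0$ with the following property. If $H:\mathbf R^8\to\mathbf R^6$ is smooth, $\|D^2H-D^2F\|_\infty\le\delta$ and $s_3(DH(0))\ge c_0$, then*
$$M_{H,U_r}(\epsilon)\le C\epsilon^4\ln(2+1/\epsilon).$$

**Proof.** Constants in this proof depend only on $c_0$. By the singular value decomposition there are orthonormal bases $v_1,\dots,v_8$ of $\mathbf R^8$ and $\xi_1,\dots,\xi_6$ of $\mathbf R^6$ such that $\nabla(\xi_i\cdot H)(0)=s_iv_i$, with $s_1\ge s_2\ge s_3\ge c_0$. Let $T$ be the span of $v_4,\dots,v_8$. Use the new coordinates $(u,v)=\Phi(y)$, where
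$$u_i=s_i^{-1}\,\xi_i\cdot H(y)\quad(i=1,2,3),\qquad v=\text{the orthogonal projection of }y\text{ onto }T .$$
In the basis $v_1,\dots,v_8$ we have $D\Phi(0)=I$, and $D^2\Phi=O(1)$. So for small $r$ the inverse $\Psi$ of $\Phi$ is defined on the ball $B'$ of radius $2r$ about $\Phi(0)$. Moreover $U_r\subset\Psi(B')\subset U_{4r}$, $D\Psi=I+O(r)$ and $D^2\Psi=O(1)$.

Choose a unit vector $\xi$ in the span of $\xi_4,\xi_5,\xi_6$ whose first coordinate is zero. The vector $\ell=\nabla(\xi\cdot H)(0)$ lies in $T$. Write $\xi\cdot H(y)=\ell\cdot y+E(y)$. Then $\nabla E=O(r)$ on $U_{4r}$, and $D^2E=D^2(\xi\cdot F)+O(\delta)$. In the new coordinates $\xi\cdot H$ becomes
$$h(u,v)=\ell\cdot v+E(\Psi(u,v)).$$
The first term may be large, but it is linear. So the Hessian of $h$ in the $T$ directions is that of $\xi\cdot F$, up to an error $O(r+\delta)$.

Take $e_\pm$ from Lemma 5.1b), and slice $B'$ by planes parallel to $e_+$ and $e_-$. If $r$ and $\delta$ are small, the Hessian of $h$ on each slice is within $\frac12$ of $\operatorname{diag}(2,-2)$. We claim that on each slice
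$$|\{|h|<\epsilon\}|\lesssim\epsilon\ln(2+1/\epsilon).\tag{5.1}$$

The slice is a disk, on which the two-dimensional gradient satisfies $|\nabla h(x)-\nabla h(x')|\ge|x-x'|$. So $\{|\nabla h|\le\rho\}$ has diameter at most $2\rho$. In particular, the set where $|\nabla h|\le\epsilon^{1/2}$ has area $O(\epsilon)$.

Where $\rho<|\nabla h|\le2\rho$, one of the two partial derivatives exceeds $\rho/2$ in absolute value. That derivative is monotone along lines in its own direction. So each such line meets the part of $\{|h|<\epsilon\}$ where it exceeds $\rho/2$ in a set of length $O(\epsilon/\rho)$. The relevant lines fill a strip of width $O(\min(\rho,1))$. Summing over dyadic $\rho\ge\epsilon^{1/2}$ gives (5.1).

Finally, $|H|<\epsilon$ implies $|h|<\epsilon$ and $|u_i|<\epsilon/c_0$ for $i=1,2,3$. The remaining three coordinates are bounded. Integrating (5.1) over the slices proves the lemma. $\square$

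**Proof of Theorem 1.5.** Let $H=F+G$. Choose $y_*$ in the closed unit ball minimizing $s_3(DH(y))$. Weyl's inequality for singular values gives $s_5(A-A')\le s_3(A)+s_3(A')$. Also $DF(y)-DF(y_*)=DF(y-y_*)$. So by Lemma 5.1a), if $\|G\|_{C^2}$ is small, then for all $|y|\le1$
$$2s_3(DH(y))\ge s_5\big(DH(y)-DH(y_*)\big)\ge\tfrac12c_1|y-y_*| .\tag{5.2}$$

Let $|y_0|\le1$ and $\rho=|y_0-y_*|>0$. By (5.2), Lemma 5.2 applies to the map $w\mapsto\rho^{-2}H(y_0+\rho w)$, with $c_0=c_1/4$. Scaling back, the set $\{|H|<\epsilon\}$ meets the ball of radius $r\rho$ about $y_0$ in measure at most
$$C\rho^8(\epsilon/\rho^2)^4\ln(2+\rho^2/\epsilon)\lesssim\epsilon^4\ln(2+1/\epsilon).$$
Each dyadic shell about $y_*$ is covered, within the unit ball, by boundedly many such balls. There are $O(\ln(2+1/\epsilon))$ shells of radius between $\epsilon^{1/2}$ and $2$. The remaining ball $\{|y-y_*|\le\epsilon^{1/2}\}$ has measure $O(\epsilon^4)$. Adding these contributions proves the theorem. $\square$

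**Proof of Theorem 1.3.** For a real coefficient vector $g=(g_{\alpha\beta})$, consider the form of degree $20$
$$S_g(y)=\sum_{|\alpha|=8,\ |\beta|=4}g_{\alpha\beta}\,F(y)^\alpha y^\beta .$$
The first component of $F$ is $|y|^2$, so $|y|^{20}$ belongs to this family. Hence there is a ball $\mathcal G$ of coefficient vectors for which $S_g$ is positive definite. For $g\in\mathcal G$ the form $S_g$ is comparable to $|y|^{20}$ on $\mathbf R^8$, so
$$j(S_g)=\tfrac8{20}=\tfrac25 .$$

On $\mathbf C^8$ put $W(z)=|F(z)|^8|z|^4$, so that $|S_g|\lesssim W$. At each $z$, some monomial $F(z)^\alpha z^\beta$ has real or imaginary part of size comparable to $W(z)$. Integrating first in the corresponding coefficient gives
$$\int_{\mathcal G}|S_g(z)|^{-2\kappa}\,dg\le C_\kappa W(z)^{-2\kappa},\qquad0<\kappa<\tfrac12 .\tag{5.3}$$

We apply Lemma 5.1c) twice.

- With $p=8\kappa$ and $q=4\kappa$, it shows that $W^{-2\kappa}$ is integrable near $0$ exactly when $\kappa<\frac38$.
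- With $p=8\kappa-1$ and $q=4\kappa$, it shows that $|F|^2W^{-2\kappa}$ is integrable near $0$ exactly when $\kappa<\frac12$. Both conditions of the lemma reduce to this inequality.

Apply (5.3) and Fubini's theorem along sequences of $\kappa$ increasing to $\frac38$ and to $\frac12$. For almost every $g\in\mathcal G$, the form $S=S_g$ then has the following two properties. First, $c(S)=\frac38$, where the upper bound comes from $|S|\lesssim W$. Second, $|F|^2|S|^{-2\kappa}$ is integrable near $0\in\mathbf C^8$ for every $\kappa<\frac12$.

By Theorem 1.5, every $\tau<4$ is a uniform exponent for $F$. Letting $\kappa\to\frac12$ and $\tau\to4$ in Theorem 1.4, we obtain
$$\sigma(S)\ge\tfrac12\cdot\tfrac45=\tfrac25=j(S).$$
Since always $\sigma(S)\le j(S)$, the proof is complete. $\square$

## 6. References

[BGZZ] S. Basu, S. Guo, R. Zhang, P. Zorin-Kranich, *A stationary set method for estimating oscillatory integrals*, arXiv:2103.08844.

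[B] D. Burguet, *A proof of Yomdin–Gromov's algebraic lemma*, Israel J. Math. **168** (2008), 291–316.

[DK] J.-P. Demailly, J. Kollár, *Semi-continuity of complex singularity exponents and Kähler–Einstein metrics on Fano orbifolds*, Ann. Sci. École Norm. Sup. **34** (2001), 525–556.

[G1] M. Greenblatt, *The asymptotic behavior of degenerate oscillatory integrals in two dimensions*, J. Funct. Anal. **257** (2009), 1759–1798.

[G2] M. Greenblatt, *Resolution of singularities in two dimensions and the stability of integrals*, arXiv preprint, June 2009.

[Gr] M. Gromov, *Entropy, homology and semialgebraic geometry*, Séminaire Bourbaki 1985/86, Astérisque **145–146** (1987), 225–240.

[H] Pham Hoang Hiep, *The weighted log canonical threshold*, arXiv:1401.4833.

[K1] V. N. Karpushkin, *A theorem concerning uniform estimates of oscillatory integrals when the phase is a function of two variables*, J. Soviet Math. **35** (1986), 2809–2826.

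[K2] V. N. Karpushkin, *Uniform estimates for volumes*, Tr. Mat. Inst. Steklova **221** (1998), 225–231.

[K3] V. N. Karpushkin, *Uniform estimates for oscillatory integrals and volumes with the Varchenko phase*, Math. Notes **72** (2002), 636–640.

[OT] T. Ohsawa, K. Takegoshi, *On the extension of $L^2$ holomorphic functions*, Math. Z. **195** (1987), 197–204.

[PSSt] D. H. Phong, E. M. Stein, J. Sturm, *On the growth and stability of real-analytic functions*, Amer. J. Math. **121** (1999), 519–554.

[Sa] M. Saito, *On real log canonical thresholds*, arXiv:0707.2308.

[V] A. N. Varchenko, *Newton polyhedra and estimates of oscillating integrals*, Funkts. Anal. Prilozhen. **10** (1976), no. 3, 13–38.
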